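\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\imm}{imm}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\spann}{span}

\title{Bisections of families of flats and the topology of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

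\begin{document}

\begin{abstract}
We ask how many generic finite families of $(d-k)$-flats in $\rr^d$ can be halved simultaneously by a $(k-1)$-flat inside some $k$-flat. The ham sandwich theorem for mass assignments gives $d$ families, and that number is optimal for arbitrary mass assignments. We show that for flats the answer is $2d-O(\log d)$ for every $1\le k<d$, and that it is exactly $2d-1$ when $d$ is a power of two. For lines, which is Barba's problem in $\rr^d$, the answer lies between the immersion dimension of $\RP^{d-2}$ and the embedding dimension of $\RP^d$ once $d$ is large, so the logarithmic term is necessary. When the $k$-flat may only be translated, the answer is exactly the least dimension of the target of a nowhere zero biskew map on $S^{k-1}\times S^{d-k}$. This identifies the optimal dynamic ham sandwich theorem for all $k$ and $d$.
\end{abstract}

\maketitle

\section{Introduction}

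In a mass partition problem, several measures or finite sets have to be divided evenly by one cut of a prescribed shape. The basic question is how many of them a given kind of cut can handle. Lower bounds usually come from equivariant topology, and upper bounds from explicit examples \cite{Mat03,RS22}. For hyperplanes the two agree.

\begin{theorem}[Ham sandwich theorem]
Any $d$ finite absolutely continuous measures in $\rr^d$ can be bisected by one hyperplane. There are $d+1$ such measures that cannot.
\end{theorem}

Barba conjectured an analogue for lines: given three families of lines in general position in $\rr^3$, each of even size, some line passes below exactly half of each family. Schnider proved this \cite{Sch20}; see also \cite{PS19}. For that purpose he introduced \emph{mass assignments}, which place a measure on every $k$-dimensional subspace in a continuous way. They have since become a subject of their own \cite{AFS21,BC25}.

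Schnider showed that any $d$ mass assignments in $\rr^d$ can be bisected on a common $k$-dimensional subspace. Axelrod-Freed and Sober\'on showed that $k-1$ directions of this subspace can be prescribed, and that $d$ cannot be replaced by $d+1$ even if affine subspaces are allowed \cite{AFS21}. This leaves open how far one can go for the objects that motivated the theory, namely families of lines and of other affine subspaces. We call affine subspaces \emph{flats}. Following \cite{AFS21}, a flat is \emph{$j$-vertical} if its direction space contains $E_j=\spann(e_{d-j+1},\ldots,e_d)$.

\begin{definition}
Let $S_{k-1}\subset S_k$ be flats in $\rr^d$ of dimensions $k-1$ and $k$. This flag \emph{halves} a finite family of $(d-k)$-flats if every member meets $S_k$ in a single point, and each open side of $S_{k-1}$ in $S_k$ is met by exactly half of the members.
\end{definition}

\begin{definition}
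Let $1\le k<d$ and $0\le j\le k$. We denote by $N_j(d,k)$ the largest $N$ such that any $N$ generic families of $(d-k)$-flats in $\rr^d$, each of even size, are halved by a common flag in which $S_k$ is $j$-vertical.
\end{definition}

Here \emph{generic} means that, for each list of sizes, the conclusion holds on a dense open set of configurations. The condition is semialgebraic, so the exceptions then lie in a proper algebraic subset. The case $j=0$ imposes no restriction on the flag. The number $N_1(d,d-1)$ counts the families of lines that a $(d-2)$-flat can split into equally many lines above and below it, so it is the answer to Barba's problem in $\rr^d$.

The theorems above give $N_j(d,k)\ge d$ for $j<k$. Our main theorem shows that, without prescribed directions, the truth is about twice as large.

\begin{theorem}\label{thm:main}
Let $0\le j<k<d$ be integers.
\begin{enumerate}
\item[(a)] We have $N_j(d,k)\le 2d-j-1$, with equality if $\binom{2d-j-1}{d-1}$ is odd.
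\item[(b)] If $j\le\max\{1,k-2\}$, then $N_j(d,k)> 2d-j-6\log_2 d-10$.
\end{enumerate}
In particular, $N_0(d,k)=2d-O(\log d)$ uniformly in $k$, and $N_0(d,k)=2d-1$ for every $1\le k<d$ when $d$ is a power of two.
\end{theorem}

A flag depends on $(k+1)(d-k)+k$ parameters, which can be about $d^2/4$. The upper bound is therefore not a count of degrees of freedom. The lower bound does not follow from a theorem on arbitrary mass assignments. It uses the fact that the sides of a flag still make sense, for a family of flats, when the flag goes to infinity.

For hyperplanes ($k=1$), a lower bound of this order was known in dual form. Two hyperplanes can bisect $2d-O(\log d)$ measures by the projective ham sandwich theorem of Blagojevi\'c and Karasev \cite{BK12}; see also \cite{HK18,BDKK18} and the discussion in \cite{AFS21}. For $2\le k<d$ we know of no earlier bound larger than $d$.

For lines we can say what the error term is. Let $\imm(M)$ and $\emb(M)$ be the least dimensions of a Euclidean space in which a manifold $M$ can be smoothly immersed and embedded, respectively.

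\begin{theorem}\label{thm:lines}
For $d\ge 100$,
\[
\imm(\RP^{d-2})\le N_1(d,d-1)\le N_0(d,d-1)\le \emb(\RP^d).
\]
\end{theorem}

There is an absolute constant $C$ such that $\emb(\RP^d)\le 2d-\log_2 d+C$ whenever $d+1$ is a power of two \cite{MM68,Ste70}. In these dimensions the answer to Barba's problem is $2d-\Theta(\log d)$. Thus the logarithm in Theorem~\ref{thm:main} cannot be removed.

The remaining value is $j=k$, where $S_k$ can only be translated. A generic $(d-k)$-flat is then the trajectory of a point $p+\tau_1v_1+\dots+\tau_{d-k}v_{d-k}$ that moves in $\rr^k$ with $d-k$ time parameters. We look for a time at which a hyperplane of $\rr^k$ halves every family. Axelrod-Freed and Sober\'on posed this \emph{dynamic ham sandwich problem} and treated its two extreme cases \cite[Section 5]{AFS21}. They halved $d$ families for $k=1$. For $k=d-1$ they found that this is possible if $k$ is odd, and gave an example against it if $k$ is even.

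A continuous map of two vector variables is \emph{biskew} if it is odd in each of them. Let $\sigma(r,s)$ be the least $n$ for which there is a nowhere zero biskew map $S^{r-1}\times S^{s-1}\to\rr^n$.

\begin{theorem}\label{thm:dynamic}
For all $1\le k<d$, we have $N_k(d,k)=\sigma(k,d-k+1)$.
\end{theorem}

Classical results about $\sigma$ now become statements about moving points. Let $\rho(k)$ be the Radon--Hurwitz number, so that $\rho(k)-1$ is the largest number of pointwise independent vector fields on $S^{k-1}$.

\begin{corollary}\label{cor:dynamic}
Let $1\le k<d$.
\begin{enumerate}
\item[(a)] We have $d-6\log_2(d+1)<N_k(d,k)\le d$. The value $d$ is attained if and only if $\binom{d-1}{k-1}$ is odd.
\item[(b)] Motion gives no gain over the ham sandwich theorem, that is, $N_k(d,k)=k$, if and only if $d-k<\rho(k)$.
\item[(c)] If $k\ne 1,2,4,8$, then $N_k(2k-1,k)=\imm(\RP^{k-1})+1$.
\end{enumerate}
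\end{corollary}

Part (b) shows that the parity condition of \cite{AFS21} is the first case of Adams' theorem on vector fields on spheres. Part (c) shows that a numerical formula for $N_k(d,k)$ would solve the immersion problem for real projective spaces.

Section~\ref{sec:measures} translates the problem into one about measures. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, Theorem~\ref{thm:lines} in Section~\ref{sec:lines}, and the dynamic results in Section~\ref{sec:dynamic}. Two questions that we could not settle are stated after the relevant proofs.

\section{Measures on flats and flags at infinity}\label{sec:measures}

Let $V=\rr e_0\oplus\rr^d$, with orthonormal basis $e_0,\ldots,e_d$. Orthogonal complements are taken in $V$. We identify a point $p\in\rr^d$ with $e_0+p$, and a flat with its linear span in $V$. The $(d-k)$-flats then form a dense open subset of the Grassmannian $\GG$ of $(d-k+1)$-dimensional subspaces of $V$. Let $\nu$ be the $O(V)$-invariant probability measure on $\GG$. A \emph{mass} is a probability measure on $\GG$ that is absolutely continuous with respect to $\nu$.

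Our configuration space is the compact space $X$ of triples $z=(A,u,w)$ such that
\begin{itemize}
\item $A\subset\rr^d$ is a linear subspace of dimension $k-1$,
\item $u\in V$ and $w\in\rr^d$ are unit vectors orthogonal to $A$, and
\item $E_j\subset A+\rr w$.
\end{itemize}
Let $X^\perp\subset X$ be the subset where $u\perp w$. On $X^\perp$ the vector $u$ lies in
\[
U=E_j^\perp=\spann(e_0,\ldots,e_{d-j}).
\]

For $L\in\GG$ put $\chi_z(L)=\sgn\big(\det(L,A,u)\det(L,A,w)\big)$, using the same bases of $L$ and $A$ in both determinants. If $L+A$ is a hyperplane of $V$ with normal vector $\xi$, then
\begin{equation}\label{eq:chi}
\chi_z(L)=\sgn\big(\ip{\xi}{u}\ip{\xi}{w}\big).
\end{equation}
For each $z$, the function $\chi_z$ is nonzero $\nu$-almost everywhere. For a mass $\mu$ we define
\[
F_\mu(z)=\int_\GG\chi_z\,d\mu.
\]
This function is continuous by dominated convergence, and it is biskew in $(u,w)$.

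Suppose that $u=u_0(e_0+p)$ with $u_0\neq0$ and $p\in\rr^d$. Then $z$ represents the flag $S_{k-1}=p+A$, $S_k=p+A+\rr w$, and every flag with $j$-vertical $S_k$ arises in this way. A flat $L$ meets $S_k$ in a single point exactly when $\det(L,A,w)\ne0$. If this point is in $p+A+sw$, then \eqref{eq:chi} gives $\chi_z(L)=-\sgn(u_0s)$. So $\chi_z$ records the side of $S_{k-1}$. The triples with $u\in\rr^d$ are the \emph{flags at infinity}.

\begin{lemma}\label{lem:discrete}
We have $N\le N_j(d,k)$ if and only if, for any masses $\mu_1,\ldots,\mu_N$, the functions $F_{\mu_1},\ldots,F_{\mu_N}$ have a common zero in $X$.
\end{lemma}

\begin{proof}
Assume the statement about masses. Being halved by a given flag is an open condition, so it suffices to halve a small perturbation of any $N$ given families of even sizes. Replace each flat by a small open neighborhood in $\GG$. Let $\mu_i$ be the average, over the $i$-th family, of the normalized restrictions of $\nu$ to these neighborhoods. Let $z$ be a common zero of the $F_{\mu_i}$.

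In each family, $\chi_z$ omits the value $-1$ on at most half of the neighborhoods, and omits the value $1$ on at most half. We can therefore pick one flat from each neighborhood so that each sign occurs for exactly half of every family. These signs survive a small change of $u$. Since $e_0\in A^\perp$, such a change moves $z$ away from infinity.

Conversely, let $N\le N_j(d,k)$ and let $\mu_1,\ldots,\mu_N$ be masses. By density, there are finite families whose uniform probability measures $\mu_i^{(r)}$ converge weakly to $\mu_i$, and which are halved by flags $z_r\in X$. We may assume $z_r\to z$. The bounded function $(z',L)\mapsto\chi_{z'}(L)$ is continuous at almost every point with respect to $\delta_z\otimes\mu_i$. Its integral against $\delta_{z_r}\otimes\mu_i^{(r)}$ is zero, so $F_{\mu_i}(z)=0$.
\end{proof}

Under $\nu$, the normal line $\rr\xi$ in \eqref{eq:chi} is uniformly distributed in $A^\perp$. Hence
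\begin{equation}\label{eq:round}
F_\nu(A,u,w)=1-\tfrac{2}{\pi}\angle(u,w),
\end{equation}
and the zero set of $F_\nu$ is $X^\perp$. In particular, a finite flag bisects the translate of $\nu$ by $p_i\in\rr^d$ only if $\ip{p-p_i}{w}=0$. This cannot hold for $d+1$ affinely independent points $p_i$. So flags at infinity are needed in Lemma~\ref{lem:discrete} as soon as $N>d$, although they do not appear in our theorems on finite families.

\begin{lemma}\label{lem:reduction}
If every biskew map $X^\perp\to\rr^{N-1}$ has a zero, then $N_j(d,k)\ge N$.
\end{lemma}

\begin{proof}
Let $\mu_1,\ldots,\mu_N$ be masses. Since $X$ is compact, it is enough to find a common zero after replacing $\mu_1$ by $(1-\varepsilon)\mu_1+\varepsilon\nu$, for each $\varepsilon\in(0,1)$.

Given $(A,t,w)\in X^\perp$, put $u_\theta=(\cos\theta) w+(\sin\theta) t$ for $0\le\theta\le\pi$. By \eqref{eq:chi}, $\chi_{(A,u_\theta,w)}(L)$ is nonincreasing in $\theta$. Together with \eqref{eq:round}, this shows that $F_{\mu_1}(A,u_\theta,w)$ decreases strictly from $1$ to $-1$. Its unique zero defines a vector $u$ that depends continuously on $(A,t,w)$. By uniqueness, changing the sign of $t$ changes the sign of $u$, while changing the sign of $w$ leaves $u$ fixed. The map
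\[
(A,t,w)\mapsto\big(F_{\mu_2}(A,u,w),\ldots,F_{\mu_N}(A,u,w)\big)
\]
is therefore biskew, and so it has a zero. Now apply Lemma~\ref{lem:discrete}.
\end{proof}

\section{Topological tools and proof of Theorem~\ref{thm:main}}\label{sec:main}

We write $\lambda_1,\lambda_2$ for the tautological line bundles on the factors of a product of two real projective spaces. A biskew map to $\rr^m$ on the product of the corresponding spheres is the same as a section of $(\lambda_1\otimes\lambda_2)^{\oplus m}$. Our main tool is the following Borsuk--Ulam type theorem. Its point is that the conclusions do not depend on the size of the Grassmannian.

\begin{theorem}\label{thm:topo}
Let $s,q\ge1$ and let $\mathbb K$ be $\rr$ or $\cc$. Let $\Gamma$ be the Grassmannian of $s$-dimensional subspaces of $\mathbb K^{s+q}$, with tautological bundle $\mathcal S$ and complementary bundle $\mathcal Q$. Suppose that the bundle
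\[
(\lambda_1\otimes_\rr \mathcal Q)\oplus(\lambda_2\otimes_\rr \mathcal S)\oplus(\lambda_1\otimes\lambda_2)^{\oplus m}
\]
over $\Gamma\times\RP^{r_1-1}\times\RP^{r_2-1}$ has a nowhere zero section.
\begin{enumerate}
\item[(a)] If $\mathbb K=\rr$, then $(x+y)^{m+1}=0$ in $\ff_2[x,y]/(x^{r_1},y^{r_2})$.
\item[(b)] If $\mathbb K=\cc$, $r_1=2a$ and $r_2=2b$, then $m>2(a+b)-7-6\log_2(a+b)$.
\end{enumerate}
\end{theorem}

Part (b) uses Euler classes in complex cobordism $MU$. This approach to projective spaces is due to Astey \cite{Ast80} and Davis \cite{Dav84}. The next lemma is a version of their computations, and we include a short proof of the form we need. Let $[2](T)$ denote the doubling series of a formal group law. By Quillen's theorem \cite{Qui69}, the formal group law of $MU$ is the universal one.

\begin{lemma}\label{lem:algebra}
Let $a,b\ge1$ and $0\le n\le a+b-2-3\log_2(a+b)$. Then $(x-y)^n\neq0$ in
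\[
R_{a,b}=MU^*[[x,y]]/\big(x^a,y^b,[2](x),[2](y)\big).
\]
\end{lemma}

\begin{proof}
The idea is to specialize $x$ and $y$ to a basis of the $2$-torsion of a formal group of height two. Let $\zz_2$ denote the $2$-adic integers and let $\Lambda=\zz_2[[x,y]]$. The Weierstrass equation $Y^2+cXY+Y=X^3$ defines a formal group law over $\zz[c]$ \cite[Chapter IV]{Sil09}, for which
\[
[2](T)=Tg(T),\qquad g(T)=2-cT-7T^3+O(T^4).
\]
The equation $(g(x)-g(y))/(x-y)=0$ has a solution $c=-7(x^2+xy+y^2)+\cdots$ in $\Lambda$. With this value of $c$ we obtain a ring homomorphism $MU^*\to\Lambda$, and $g(x)=g(y)$. This common value is congruent to $2$ modulo $x$ and modulo $y$. We can thus write
\[
g(x)=g(y)=2-xyh,\qquad h=-7(x+y)+\text{terms of higher degree}.
\]

For any formal group law, the derivative $g(T)+Tg'(T)$ of $[2](T)$ is divisible by $2$. Modulo $x-y$, the equation for $c$ says that $g'(x)=0$. Hence $g(x)\in(2,x-y)$, and so $h\in(2,x-y)$. Write $h=h_1(x-y)+2h_2$. The linear term of $h$ shows that $h_1$ is a unit. Therefore $g(x)$ is a unit multiple of $2-\varepsilon xy(x-y)$, where $\varepsilon=h_1/(1-xyh_2)$ is a unit.

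By Hensel's lemma, $\varepsilon=\delta^3$ for some unit $\delta\in\Lambda$. In the new coordinates $\bar x=\delta x$, $\bar y=\delta y$, we get a ring homomorphism
\[
R_{a,b}\to\zz_2[[\bar x,\bar y]]/I,\qquad I=\big(\bar x^a,\ \bar y^b,\ 2-\bar x\bar y(\bar x-\bar y)\big),
\]
that sends $x-y$ to a unit multiple of $\bar x-\bar y$.

For $f\in\zz_2[[\bar x,\bar y]]$, let $\Phi(f)$ be the coefficient of $\bar x^{a-1}\bar y^{b-1}$ in the series $f/(2-\bar x\bar y(\bar x-\bar y))\in\mathbb Q_2[[\bar x,\bar y]]$. Then $\Phi(I)\subset\zz_2$. Put $i=\min\{\lfloor\log_2(a+b)\rfloor,a-1,b-1\}$ and $n'=a+b-2-3i\ge n$. Expanding the geometric series gives
\[
\Phi\big((\bar x-\bar y)^{n'}\big)=\pm2^{-i-1}\binom{a+b-2-2i}{a-1-i}.
\]
If $i$ equals $a-1$ or $b-1$, the binomial coefficient is $1$. Otherwise its $2$-adic valuation is at most $\lfloor\log_2(a+b)\rfloor=i$, by Kummer's theorem. In both cases the value is not in $\zz_2$. Thus $(\bar x-\bar y)^{n'}\notin I$, which proves the lemma.
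\end{proof}

We use the lemma as follows. Let $H_1,H_2$ be the tautological complex line bundles on $\CP^{a-1}$ and $\CP^{b-1}$, with $MU$-Euler classes $x,y$. The space $\RP^{2a-1}$ is the circle bundle of $H_1^{\otimes2}$, and $H_1$ pulls back to $\lambda_1\otimes\cc$. The same holds for the second factor. Let $\Gamma$ be a complex Grassmannian or a point, so that $MU^*(\Gamma)$ is concentrated in even degrees. Two applications of the Gysin sequence show that
\begin{equation}\label{eq:gysin}
MU^*(\Gamma)[x,y]/(x^a,y^b)\longrightarrow MU^*(\Gamma\times\RP^{2a-1}\times\RP^{2b-1})
\end{equation}
has kernel $([2](x),[2](y))$. (The first pullback is onto in even degrees.) Moreover, $(\lambda_1\otimes\lambda_2)^{\oplus2}$ is the pullback of $H_1\otimes H_2^{-1}$, whose Euler class is a unit multiple of $x-y$.

For example, take $\Gamma$ to be a point, $a=\lfloor r/2\rfloor$ and $b=\lfloor s/2\rfloor$. A nowhere zero biskew map $S^{r-1}\times S^{s-1}\to\rr^m$ forces $(x-y)^{\lceil m/2\rceil}=0$ in $R_{a,b}$. Lemma~\ref{lem:algebra} then gives
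\begin{equation}\label{eq:sigma}
\sigma(r,s)>r+s-1-6\log_2(r+s).
\end{equation}
If $r=1$ or $s=1$, this follows instead from the Borsuk--Ulam theorem.

\begin{proof}[Proof of Theorem~\ref{thm:topo}]
We start with (b). Let $\eta=c_{q-1}(\mathcal Q)c_s(\mathcal S)\in MU^*(\Gamma)$, a product of Conner--Floyd Chern classes. By Pieri's rule, its image in integral cohomology is, up to sign, the Schubert class of the partition $(q,1^{s-1})$. Hence $1$ and $\eta$ are distinct members of a basis of the free $MU^*$-module $MU^*(\Gamma)$. Choose an $MU^*$-linear map $\tau:MU^*(\Gamma)\to MU^*$ with $\tau(1)=0$ and $\tau(\eta)=1$.

Work over $\Gamma\times\CP^\infty\times\CP^\infty$, write $e$ for the Euler class, and apply $\tau$ to each coefficient to define
\[
\Theta(x,y)=\tau\big(e(H_1\otimes\mathcal Q)\,e(H_2\otimes\mathcal S)\big)\in MU^*[[x,y]].
\]
Since $\mathcal Q\oplus\mathcal S$ is trivial, $\Theta(x,x)=\tau(1)x^{s+q}=0$. By the splitting principle, the coefficient of $x$ in $e(H_1\otimes\mathcal Q)$ is $c_{q-1}(\mathcal Q)$ plus a multiple of $c_q(\mathcal Q)$. As $c_q(\mathcal Q)c_s(\mathcal S)=0$, the coefficient of $x$ in $\Theta$ is $\tau(\eta)=1$. It follows that $\Theta$ is a unit multiple of $x-y$.

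If $m$ is odd, add one more copy of $\lambda_1\otimes\lambda_2$ to the bundle. The nowhere zero section shows that $e(H_1\otimes\mathcal Q)\,e(H_2\otimes\mathcal S)\,(x-y)^{\lceil m/2\rceil}$ lies in the kernel of \eqref{eq:gysin}. Applying $\tau$, we get $(x-y)^{\lceil m/2\rceil+1}=0$ in $R_{a,b}$. By Lemma~\ref{lem:algebra}, $\lceil m/2\rceil+1>a+b-2-3\log_2(a+b)$, which implies (b).

For (a), repeat the construction of $\tau$ and $\Theta$ with mod $2$ cohomology, Stiefel--Whitney classes, and $\lambda_i$ in place of $H_i$. Again $\Theta$ is a unit multiple of $x+y$. Applying $\tau$ to the vanishing top Stiefel--Whitney class gives $(x+y)^{m+1}=0$.
\end{proof}

For the upper bound we need masses whose test functions do not depend on $A$. We get them by perturbing $\nu$. Perturbations of a rotation-invariant measure were used by Sober\'on \cite{Sob26}, and symmetric bilinear forms without common zeros by Frick \cite{Fri26}, to obstruct equipartitions by hyperplanes.

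\begin{lemma}\label{lem:quadratic}
For every symmetric bilinear form $Q$ on $V$ there are a mass $\mu$ and a constant $C>0$ such that $F_\mu(A,u,w)=C\,Q(u,w)$ on $X^\perp$.
\end{lemma}

\begin{proof}
View $Q$ as a symmetric matrix, and write $P_W$ for the orthogonal projection onto a subspace $W$. Let $\mu$ have density proportional to $1+\varepsilon\tr(QP_{L^\perp})$ with respect to $\nu$, for a small $\varepsilon>0$. Fix $z=(A,u,w)\in X^\perp$. Since $F_\nu(z)=0$, it suffices to compute $\int\chi_z(L)\tr(QP_{L^\perp})\,d\nu$.

For almost every $L$ we have $L^\perp\cap A^\perp=\rr\xi$ with $\xi$ a unit vector. Put $W=A^\perp\cap\xi^\perp$. The conditional expectation of $P_{L^\perp}$ given $\rr\xi$ fixes $\xi$ and commutes with $O(A)\times O(W)$. Hence it equals
\[
\xi\xi^T+\alpha P_A+\beta P_W=(1-\beta)\xi\xi^T+\alpha P_A+\beta P_{A^\perp}.
\]
By invariance, $\alpha$ and $\beta$ depend only on $d$ and $k$. No nonzero vector of $W$ lies in $L^\perp$, so $\beta<1$.

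The last two terms do not depend on $\xi$ and contribute a multiple of $F_\nu(z)=0$. By \eqref{eq:chi}, the integral is
\[
(1-\beta)\,\mathbb E\big[\sgn(\ip{\xi}{u}\ip{\xi}{w})\,Q(\xi,\xi)\big]
=2(1-\beta)\,\mathbb E\big|\ip{\xi}{u}\ip{\xi}{w}\big|\;Q(u,w),
\]
where $\xi$ is uniform on the unit sphere of $A^\perp$. For the equality, expand $Q(\xi,\xi)$ in an orthonormal basis of $A^\perp$ that contains $u$ and $w$. The factor in front of $Q(u,w)$ is positive and does not depend on $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound comes from encoding multiplication of polynomials by masses. The lower bounds come from describing $X^\perp$ as the zero set of a section and applying Theorem~\ref{thm:topo}. Throughout, $n=d-j$ and $\rr^n=\spann(e_1,\ldots,e_n)$.

\emph{The upper bound.} Let $\ell_1,\ldots,\ell_n\in\rr[T]$ be the Lagrange interpolation basis for the nodes $1,\ldots,n$, and let $\pi(T)=(T-1)\cdots(T-n)$. For $u\in U$ and $w\in\rr^d$ put
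\[
\varphi(u)=\sum_{i=1}^nu_i\ell_i+u_0\pi,\qquad
\psi(w)=\sum_{i=1}^nw_i\ell_i+\pi\sum_{i=1}^{j}w_{n+i}T^{i-1}.
\]
Both linear maps are injective, and they agree on $U\cap\rr^d=\rr^n$. The product $\varphi(u)\psi(w)$ lies in the space of polynomials of degree less than $2d-j$. Choose a basis $\omega_1,\ldots,\omega_{2d-j}$ of the dual of this space with $\omega_1(f)=f(1)+\dots+f(n)$.

The bilinear forms $\omega_i(\varphi(u)\psi(w))$ on $U\times\rr^d$ are symmetric on $\rr^n\times\rr^n$, so they extend to symmetric forms $Q_i$ on $V$. They do not all vanish at any pair of nonzero vectors $u\in U$, $w\in\rr^d$. For such a pair, $Q_1(u,w)=\ip uw$. Hence $Q_2,\ldots,Q_{2d-j}$ have no common zero on $X^\perp$.

Take $\nu$ together with the masses that Lemma~\ref{lem:quadratic} gives for $Q_2,\ldots,Q_{2d-j}$. By \eqref{eq:round}, the test functions of these $2d-j$ masses have no common zero in $X$. Lemma~\ref{lem:discrete} gives $N_j(d,k)\le2d-j-1$.

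\emph{The lower bounds.} Let $m$ be the least integer for which there is a nowhere zero biskew map $f:X^\perp\to\rr^m$. By Lemma~\ref{lem:reduction}, $N_j(d,k)\ge m$.

Write $A+\rr w=S\oplus E_j$, where $S\subset\rr^n$ has dimension $k-j$, and let $S'=\rr^n\cap S^\perp$. This identifies $X^\perp$ with the set of triples $(S,u,w)$, with unit vectors $u\in U$ and $w\in\rr^d$, that satisfy
\[
P_{S'}w=0,\qquad P_Su=0.
\]
By Tietze's theorem and averaging over signs, $f$ extends to a biskew map on all triples. Then $(P_{S'}w,P_Su,f)$ is a nowhere zero section as in Theorem~\ref{thm:topo}(a), with $r_1=d$ and $r_2=d-j+1$. In $\ff_2[x,y]/(x^d,y^{d-j+1})$ we have
\[
(x+y)^{2d-j-1}=\binom{2d-j-1}{d-1}x^{d-1}y^{d-j}.
\]
If the binomial coefficient is odd, we get $m\ge 2d-j-1$. This completes (a). For (b) we distinguish three cases.

\emph{Case 1: $k-j\ge2$ and $d-k\ge2$.} Put $s=\lfloor(k-j)/2\rfloor$ and $q=\lfloor(d-k)/2\rfloor$. Take an orthogonal decomposition $\rr^n=\cc^{s+q}\oplus B\oplus B'$ with $\dim B=k-j-2s$ and $\dim B'=d-k-2q$. We only consider subspaces $S$ that are the sum of $B$ and a complex $s$-dimensional subspace of $\cc^{s+q}$.

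Restrict $w$ to a subspace of $\rr^d\cap B'^\perp$ of even dimension $2a\ge d-2$, and $u$ to a subspace of $U\cap B^\perp$ of even dimension $2b\ge d-j-1$. Now $(P_{S'}w,P_Su,f)$ is a section as in Theorem~\ref{thm:topo}(b). Since $a+b\le d$, we obtain $m>2d-j-10-6\log_2d$.

\emph{Case 2: $d-k=1$.} Restrict $u$ to $\rr^n$ and take $S=\rr^n\cap u^\perp$. Then $f$ is defined on all orthogonal pairs $(w,u)\in S^{d-1}\times S^{n-1}$. Extend it to a biskew map on the whole product and append the coordinate $\ip uw$. The resulting map has no zero, so
\begin{equation}\label{eq:lines-lower}
N_j(d,d-1)\ge m\ge\sigma(d,d-j)-1.
\end{equation}
By \eqref{eq:sigma}, this exceeds $2d-j-8-6\log_2d$.

\emph{Case 3: $k-j=1$.} The hypothesis of (b) now means that $j\le1$. Restrict $w$ to $\rr^n$ and take $S=\rr w$. As in Case 2, $m\ge\sigma(n,n+1)-1$. By \eqref{eq:sigma}, this exceeds $2d-j-2-6\log_2(2d+1)$, which is at least $2d-j-10-6\log_2d$ for $d\ge2$.
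\end{proof}

If $j=k-1\ge2$, the subspace $S$ is a line, and the passage to complex subspaces is not available. Part (a) still applies, but in general we do not know the asymptotic answer.

\begin{problem}
Is $N_{k-1}(d,k)=2d-k-O(\log d)$ uniformly in $k$?
\end{problem}

\section{Families of lines}\label{sec:lines}

In this section $k=d-1$ and $j=0$. The space $A^\perp$ has dimension three and contains $e_0$, and $X^\perp$ is a closed manifold of dimension $2d-2$. We prove the following converse to the topological method.

\begin{theorem}\label{thm:embedding}
If $\RP^d$ embeds smoothly in $\rr^n$ and $2n>3d+1$, then $N_0(d,d-1)\le n$.
\end{theorem}

The embedding gives a nowhere zero map $X^\perp\to\rr^n$ that has the symmetries of a test map. We will replace its coordinates, one at a time, by functions that come from measures. At each step only the common zero set of the other coordinates matters, and this set is small. This is the method of removal of singularities of Gromov and Eliashberg \cite{GE71}.

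Call $z,z'\in X^\perp$ \emph{equivalent} if $A=A'$ and $\{\pm u,\pm w\}=\{\pm u',\pm w'\}$. In that case there is a sign $\epsilon$ with $\ip\xi{u'}\ip\xi{w'}=\epsilon\ip\xi u\ip\xi w$ for all $\xi$, and so $\chi_{z'}=\epsilon\chi_z$. A smooth function $f$ on $X^\perp$ is \emph{admissible} if $f(z')=\epsilon f(z)$ for all equivalent pairs.

Let $h$ be a real Schwartz function on $V$. Let $\kappa_h$ be the signed measure on $\GG$ obtained as the distribution of $\spann(y,y')$, where $y$ has weight $h(y)\,dy$ and $y'$ is a uniformly random unit vector. Since $|h|$ is bounded by an integrable radial function, $\kappa_h$ has bounded density with respect to $\nu$. Put
\[
F_h(z)=\int\chi_z\,d\kappa_h=\int_VK_z(y)h(y)\,dy,\qquad K_z(y)=\mathbb E_{y'}\,\chi_z(\spann(y,y')).
\]

Given $z$, we use coordinates on $A^\perp$ with respect to an orthonormal basis whose first two vectors are $u,w$. By \eqref{eq:chi}, $K_z(y)$ is a fixed bounded function of the coordinates $(y_1,y_2,y_3)$ of the projection of $y$ to $A^\perp$. Varying $z$ therefore amounts to rotating $h$. Hence $F_h$ is smooth, and so it is admissible.

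\begin{lemma}\label{lem:fourier}
Let $\phi$ be a smooth, even, real function on $V$ with compact support, and let $h(y)=\int_V\phi(\xi)e^{i\ip\xi y}d\xi$. If the support of $\phi$ misses $\{\xi\in A^\perp:\xi_1\xi_2=0\}$, then
\begin{equation}\label{eq:kernel}
F_h(z)=C_d\int_{A^\perp}\phi(\xi)\,\frac{\sqrt{\xi_1^2+\xi_2^2}}{\xi_1\xi_2\,|\xi|^2}\,d\xi,
\end{equation}
where $C_d>0$ depends only on $d$. Moreover, if $z$ and $z'$ are not equivalent, the linear map $h\mapsto(F_h(z),F_h(z'))$ from the Schwartz space to $\rr^2$ is onto.
\end{lemma}

\begin{proof}
Project the line $y+\rr y'$ to $A^\perp$. Its image is a line through $(y_1,y_2,y_3)$ with a uniformly random direction. It meets $\spann(u,w)$ at a point $(p_1,p_2,0)$, and \eqref{eq:chi} gives $\chi_z(\spann(y,y'))=-\sgn(p_1p_2)$. For $y_3\neq0$, the density of $(p_1,p_2)$ is given by solid angle, so it is the Poisson kernel
\[
\frac{|y_3|}{2\pi\big((p_1-y_1)^2+(p_2-y_2)^2+y_3^2\big)^{3/2}}.
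\]
Thus $K_z$ is the Poisson integral of $-\sgn(y_1)\sgn(y_2)$.

Put $r=\sqrt{\xi_1^2+\xi_2^2}$. Away from $\xi_1\xi_2=0$, the Fourier transform of $K_z$ in $(y_1,y_2)$ is $4e^{-r|y_3|}/(\xi_1\xi_2)$. Transforming in $y_3$ as well gives $8r/(\xi_1\xi_2|\xi|^2)$. Integrating $h$ along $A$ corresponds to restricting $\phi$ to $A^\perp$. This proves \eqref{eq:kernel}.

Now let $z,z'$ be inequivalent. If $A\ne A'$, concentrate $\phi$ near a generic antipodal pair of points of $A^\perp$. This gives $F_h(z)\ne0=F_h(z')$, and the roles of $z$ and $z'$ can be exchanged. If $A=A'$, the two kernels in \eqref{eq:kernel} are even functions with poles along different pairs of planes. They are linearly independent on the complement of these planes, and the claim follows.
\end{proof}

A compact set $Z\subset X^\perp$ is \emph{separated} if $A^\perp\cap A'^\perp=\rr e_0$ for all inequivalent $z,z'\in Z$.

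\begin{lemma}\label{lem:interpolation}
If $Z$ is separated, every admissible function $f$ can be approximated uniformly on $Z$ by functions $F_h$.
\end{lemma}

\begin{proof}
Fix a continuous function $\beta\ge0$ on $\rr^3$, not identically zero, with compact support in $\{\xi_1\xi_2\ne0\}$. Take it to be invariant under sign changes of the coordinates and under the exchange of $\xi_1$ and $\xi_2$. Consider the closed sets
\[
Y=\bigcup_{z\in Z}A^\perp,\qquad Y_0=\bigcup_{z\in Z}\{\xi\in A^\perp:\xi_1\xi_2=0\}.
\]
Define $\phi_0:Y\to\rr$ by
\[
\phi_0(\xi)=f(z)\,\xi_1\xi_2\,\beta(\xi_1,\xi_2,\xi_3)\qquad\text{for }z\in Z,\ \xi\in A^\perp.
\]
On $\rr e_0$ we have $\xi_2=0$ for every $z$. Any other $\xi\in Y$ determines $z$ up to equivalence, and passing to an equivalent point multiplies $f(z)$ and $\xi_1\xi_2$ by the same sign. So $\phi_0$ is well defined. For the same reason, it vanishes outside a compact set disjoint from $Y_0$. It is even, and it is continuous because $Z$ is compact.

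By Tietze's theorem and smoothing, $\phi_0$ is a uniform limit on $Y$ of smooth even functions $\phi$ on $V$, all supported in one compact set disjoint from $Y_0$. On that set the kernels in \eqref{eq:kernel} are bounded uniformly for $z\in Z$. The corresponding functions $F_h$ therefore converge uniformly on $Z$ to
\[
f(z)\cdot C_d\int_{\rr^3}\beta(\xi)\,\frac{\sqrt{\xi_1^2+\xi_2^2}}{|\xi|^2}\,d\xi.
\]
This is a fixed positive multiple of $f$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $f_1,\ldots,f_m$ be smooth functions on $X^\perp$, where $2m>3d-1$. There are arbitrarily small Schwartz functions $h_1,\ldots,h_m$ for which the common zero set $Z$ of the functions $f_l+F_{h_l}$ is separated.
\end{lemma}

\begin{proof}
Let $D$ be the set of inequivalent pairs $(z,z')$ for which the planes $A^\perp\cap\rr^d$ and $A'^\perp\cap\rr^d$ share a line. Given $z$, the second plane varies in a family of dimension at most $d-1$, and $(u',w')$ adds two parameters. So $D$ is a locally compact semialgebraic set of dimension at most $(2d-2)+(d-1)+2=3d-1$.

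By Lemma~\ref{lem:fourier}, $D$ is a countable union of compact sets $D_0$ with the following property. There are Schwartz functions $g,g'$ such that the values of $F_g,F_{g'}$ at $z,z'$ form an invertible matrix for all $(z,z')\in D_0$.

The tuples $(h_l)$ for which $Z\times Z$ misses $D_0$ form an open set. To see that it is dense, replace $h_l$ by $h_l+a_lg+b_lg'$. The parameters $(a_l,b_l)_l\in\rr^{2m}$ for which $Z\times Z$ meets $D_0$ form the image of $D_0$ under a smooth map. This image has measure zero, since $3d-1<2m$. Baire's theorem in the $m$-th power of the Schwartz space completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Let $\iota:\RP^d\to\rr^n$ be a smooth embedding. The map
\[
(f_1,\ldots,f_n)(A,u,w)=\iota([u+w])-\iota([u-w])
\]
has no zero on $X^\perp$, and its coordinates are admissible.

Suppose we have a map with these two properties whose first $i-1$ coordinates are of the form $F_h$. Since $2(n-1)>3d-1$, we can apply Lemma~\ref{lem:generic} to the coordinates other than $f_i$. A small enough perturbation keeps all the properties just listed, and makes their common zero set $Z$ separated. The function $f_i$ has no zero on $Z$. By Lemma~\ref{lem:interpolation}, we can replace it by a function $F_h$ that has no zero on $Z$ either.

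After $n$ steps we have functions $F_{h_1},\ldots,F_{h_n}$ with no common zero on $X^\perp$. For small $\varepsilon>0$ the measures $\nu+\varepsilon\kappa_{h_i}$ are positive. Normalize them and add $\nu$ to the list. By \eqref{eq:round}, the test functions of these $n+1$ masses have no common zero in $X$. Lemma~\ref{lem:discrete} gives $N_0(d,d-1)\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
The theorem of Adem, Gitler and James on axial maps \cite{AGJ72} says, in our notation, that
\begin{equation}\label{eq:agj}
\sigma(r,r)=\imm(\RP^{r-1})+1\qquad\text{for }r\ne1,2,4,8;
\end{equation}
see also \cite{FTY03}. By \eqref{eq:lines-lower},
\[
N_1(d,d-1)\ge\sigma(d,d-1)-1\ge\sigma(d-1,d-1)-1=\imm(\RP^{d-2}).
\]
The middle inequality of the theorem holds by definition. Finally, \eqref{eq:sigma} and \eqref{eq:agj} give $\emb(\RP^d)\ge\imm(\RP^d)>2d-6\log_2(2d+2)$. This exceeds $(3d+1)/2$ for $d\ge100$, so Theorem~\ref{thm:embedding} applies with $n=\emb(\RP^d)$.
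\end{proof}

For $2\le k\le d-2$, the zero sets in this argument have large dimension, and our best upper bound is that of Theorem~\ref{thm:main}.

\begin{problem}
Is $N_0(d,k)$ independent of $k$ for $1\le k<d$, as it is when $d$ is a power of two?
\end{problem}

\section{Dynamic ham sandwich theorems}\label{sec:dynamic}

We now take $j=k$, so that $\dim U=d-k+1$ and $A=E_k\cap w^\perp$. In this case every biskew map can be approximated by a test map, and this gives the exact answer.

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
Let $n=\sigma(k,d-k+1)$. The space $X^\perp$ is the product of the unit spheres of $E_k$ and $U$. Lemma~\ref{lem:reduction} therefore gives $N_k(d,k)\ge n$.

For the reverse inequality we construct $n+1$ masses. The graphs $L_M$ of the linear maps $M:U\to E_k$ form an open subset of $\GG$. A point $z\in X$ has $u=t+cw$ with $t\in U$ and $c\in\rr$. The hyperplane $L_M+A$ has normal vector $w-M^Tw$. By \eqref{eq:chi},
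\[
\chi_z(L_M)=\sgn\big(c-\ip{M}{wt^T}\big),
\]
where matrices carry the standard inner product. Let $\gamma$ be the standard Gaussian measure on the space of matrices, viewed as a mass. Then $F_\gamma(z)=0$ exactly when $c=0$, that is, on $X^\perp$.

For an odd polynomial $g$ and a matrix $\xi$ of norm one, put
\[
\widetilde g(\xi)=\int\sgn\ip M\xi\;g(M)\,d\gamma(M).
\]
We claim that every odd polynomial on the unit sphere is of the form $\widetilde g$. This is a classical property of the hemispherical transform, and it can be checked directly. Let $\mathrm{He}_r$ be the probabilists' Hermite polynomial of odd degree $r$, and let $a$ be a matrix of norm one. The conditional expectation of $\mathrm{He}_r(\ip Ma)$ given $\ip M\xi=s$ is $\ip a\xi^r\,\mathrm{He}_r(s)$. For $g(M)=\mathrm{He}_r(\ip Ma)$ we thus get
\[
\widetilde g(\xi)=\sqrt{2/\pi}\;\mathrm{He}_{r-1}(0)\,\ip a\xi^r,\qquad \mathrm{He}_{r-1}(0)\neq0.
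\]
Odd powers of linear forms span the odd polynomials, which proves the claim.

Let $f(w,t)$ be a nowhere zero biskew map $X^\perp\to\rr^n$. Since $f(-w,-t)=f(w,t)$, it is a continuous odd function of the rank one matrix $wt^T$. By the Stone--Weierstrass theorem and the claim, there are odd polynomials $g_1,\ldots,g_n$ such that the functions $\widetilde g_i(wt^T)$ have no common zero on $X^\perp$.

Let $\mu_i$ be the mass with density proportional to $1+|g_i|+g_i$ with respect to $\gamma$. On $X^\perp$ the function $\chi_z(L_M)$ is odd in $M$, so the even part $1+|g_i|$ contributes nothing. There $F_{\mu_i}(z)$ is a nonzero constant times $\widetilde g_i(wt^T)$. Hence $F_\gamma,F_{\mu_1},\ldots,F_{\mu_n}$ have no common zero in $X$, and $N_k(d,k)\le n$ by Lemma~\ref{lem:discrete}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dynamic}]
By Theorem~\ref{thm:dynamic}, all three parts are statements about $\sigma(r,s)$ with $r=k$ and $s=d-k+1$. We recall the standard arguments. Part (c) is \eqref{eq:agj}.

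For (a), the lower bound is \eqref{eq:sigma}, and multiplication of real polynomials gives $\sigma(r,s)\le r+s-1=d$. The top Stiefel--Whitney class of $(\lambda_1\otimes\lambda_2)^{\oplus(d-1)}$ over $\RP^{r-1}\times\RP^{s-1}$ is $\binom{d-1}{k-1}x^{r-1}y^{s-1}$. If the coefficient is odd, then $\sigma(r,s)=d$.

Suppose that it is even, so $r,s\ge2$. If $r$ and $s$ are both even, multiplication of complex polynomials gives $\sigma(r,s)\le d-1$. Otherwise the first Stiefel--Whitney class $(r+s)(x+y)$ of the bundle differs from that of the base, which is $rx+sy$. The twisted Euler class is the only obstruction to a nowhere zero section. It then lies in a group of order two and is detected by the top Stiefel--Whitney class, so it vanishes. Again $\sigma(r,s)\le d-1$.

For (b), the Borsuk--Ulam theorem gives $\sigma(k,s)\ge \max\{k,s\}$, which settles $k=1$. If $s\le\rho(k)$, the Hurwitz--Radon multiplication $\rr^k\times\rr^s\to\rr^k$ gives $\sigma(k,s)=k$. Conversely, a biskew map $S^{k-1}\times S^{s-1}\to S^{k-1}$ defines a map from the sphere bundle of $\lambda_2^{\oplus k}$ over $\RP^{s-1}$ to $S^{k-1}$ that has odd degree on each fibre. By \cite[Theorem 1.1]{Ada63}, the bundle $\lambda_2^{\oplus lk}$ is fibre homotopy trivial for some odd $l$. By Adams' solution of the vector field problem \cite{Ada62}, this forces $s\le\rho(lk)=\rho(k)$.
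\end{proof}

\end{document}
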